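\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{The error term for product representations of perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_{k,d}(n)$ be the largest size of a subset of $[n]$ in which no $k$ distinct elements multiply to a $d$-th power. If $k$ is a large multiple of $d$, then $F_{k,d}(n)$ is an explicit sum of prime counting functions plus an error term, which Verstra\"ete bounded by $O(n^{1-1/(2d)})$. For cubes, the exponent of the error term was only known to lie between about $1/2$ and $5/6$. We prove that for every $d\ge3$ this exponent tends to $1-1/d$ as $k\to\infty$.

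The main step is a theorem on bipartite graphs whose parts may have very different sizes. Just above the density given by the random construction, it finds a subgraph with a prescribed number of edges and all degrees divisible by $d$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, S\'ark\"ozy and T.~S\'os \cite{ESS} asked how large a set of integers can be if no $k$ of its elements multiply to a square. For a general exponent $d$, write $F_{k,d}(n)$ for the largest size of a set $A\subseteq[n]$ containing no solution of
\begin{equation}\label{eq-main}
a_1a_2\cdots a_k=x^d,\qquad a_1<a_2<\dots<a_k,\qquad x\in\zz .
\end{equation}
If $d\nmid k$, then $F_{k,d}(n)$ has order $n$; see \cite{FJKPS,Tao}. We consider large multiples $k$ of $d$. Here the main term is attained by small multiples of large primes. Put
\[
q=q(k,d)=\begin{cases}d-1&\text{if }d^2\mid k,\\ d&\text{otherwise,}\end{cases}
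\qquad
E_{k,d}(n)=F_{k,d}(n)-\sum_{j=1}^{q}\pi\left(\frac nj\right).
\]

For squares, the lower bounds of \cite{ESS} and the upper bounds of Naor and Verstra\"ete \cite{NV} show that the exponent of $E_{k,2}(n)$ tends to $1/2$ as $k\to\infty$. For higher powers the best upper bound is the following one \cite{Ver}.

\begin{theorem}[Verstra\"ete]
If $d\mid k$ and $k\ge d^3$, then $E_{k,d}(n)\ll_k n^{1-\frac1{2d}}$.
\end{theorem}

Cubes were studied in detail in \cite{FJKPS}. The estimates obtained there for large $k$ have the following form.

\begin{theorem}[Fleiner, Juh\'asz, K\"ov\'er, Pach, S\'andor]\label{thm-cubes}
There is a constant $c>0$ such that for every $k\ge36$ divisible by $3$,
\[
n^{\frac12+\frac ck}\ll_k E_{k,3}(n)\ll_k n^{\frac56}.
\]
\end{theorem}

Our main result determines the limiting exponent for all powers.

\begin{theorem}\label{thm-main}
For every $d\ge3$ there is a constant $C=C(d)$ such that for every $k\ge C$ divisible by $d$,
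\[
\left(\frac{n}{(\log n)^2}\right)^{\left(1-\frac1d\right)\frac{k}{k-1}}\ll_k E_{k,d}(n)\ll_k n^{1-\frac1d+\frac{C}{\log k}} .
\]
If $d=3$, then $C/\log k$ can be replaced by $Ck^{-1/4}$.
\end{theorem}

In particular, the limiting exponent for cubes is $2/3$, so neither bound in Theorem~\ref{thm-cubes} has the right exponent for large $k$. The lower bound in Theorem~\ref{thm-main} is a standard deletion argument. The upper bound follows from the next theorem.

\begin{theorem}\label{thm-graph}
Let $d\ge3$ and $0<\eps<1/d$. There is a number $k_0\le\exp(O_d(1/\eps))$, with $k_0=O(\eps^{-4})$ if $d=3$, such that the following holds for every $k\ge k_0$ divisible by $d$ and every sufficiently large $N$. Let $G$ be a bipartite graph with parts $X$ and $Y$ satisfying
\[
|X|\le N^{1/2},\qquad |X||Y|\le N,\qquad e(G)\ge N^{1-\frac1d+\eps},
\]
in which every vertex of $Y$ has degree greater than $q(k,d)$. Then $G$ has a subgraph with exactly $k$ edges and all degrees divisible by $d$.
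\end{theorem}

The exponent $1-1/d$ cannot be lowered, by Theorem~\ref{thm-main}. The degree condition cannot be weakened either, as $K_{q,m}$ shows for large $m$.

Subgraphs with degrees divisible by $d$ go back to Alon, Friedland and Kalai \cite{AFK}. Janzer, Sudakov and Tomon \cite{JST} proved that an $n$-vertex graph with $n^{2-2/d+\eps}$ edges has a subgraph of bounded order and average degree at least $d$; see \cite{HJJS} for minimum degree. Janzer found $d$-regular subgraphs at this density for even $d$ \cite{J1} and for $d=3$ \cite{J2}. These results do not suffice for \eqref{eq-main}. There the two parts may have very different sizes, the degrees on one side may be bounded, and the number of edges is prescribed.

The idea of the proof is as follows. Suppose that $|X|=N^\xi$, $|Y|=N^\eta$ and $G$ has density $N^{-\gamma}$. Our hypothesis gives $\xi+\eta>d\gamma$, so we expect many ways of choosing an edge subject to $d-1$ further adjacency conditions. We construct a small configuration in $G$ whose pieces can be replaced again and again in this way. The replacements are timed so that almost every vertex ever used has degree exactly $d$. Many of the resulting graphs agree on the few remaining vertices, and $d$ of them can be combined.

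Replacing two adjacent vertices at once, with a case distinction on codegrees, is the key idea of \cite{J2}. Conditionally independent copies are used as in \cite{ZY,Sz}. Lemma~\ref{lem-flat} is a form of the uniformization in \cite{ANSTV}, and Lemma~\ref{lem-removable} is in the spirit of F\"uredi's delta-system method \cite{Fur}. The frames of Lemma~\ref{lem-frame} are modelled on Diestel--Leader graphs \cite{DL}.

\medskip
\textbf{Notations.} We write $[n]=\{1,\dots,n\}$, and $\pi$ is the prime counting function. Subscripts of $\ll$ and $O$ indicate what the implied constant may depend on. In $K_{a,b}$ the part of size $a$ is on the side of $X$. For a set $S$ of edges of $G$, the \emph{boundary} $\partial S\in(\zz/d\zz)^{V(G)}$ is its degree sequence modulo $d$. We often identify a graph with its vertex set and write $v$ for $\{v\}$.

\section{Combinatorial and probabilistic lemmas}

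In this section $d$, $\eps$ and $k$ are fixed, and $\kappa=\eps/4$. We consider a sequence of bipartite graphs $G=G_N$ whose parts $X$ and $Y$ have at most $N$ vertices each. Limits are taken as $N\to\infty$, and \emph{whp} means with probability $1-o(1)$. We pass to a subsequence finitely many times without further comment.

A \emph{pattern} is a fixed bipartite graph $P$, whose vertices are called $X$-vertices and $Y$-vertices. A \emph{random map} on $P$ is a random homomorphism $z\colon P\to G$ respecting the sides, one for each $N$. For $A\subseteq P$, let $z_A$ be the restriction of $z$ to $A$. Let $\iota(A)$ be the random variable such that the value taken by $z_A$ has probability $N^{-\iota(A)}$. We call $z$ \emph{flat} if each $\iota(A)$ converges in probability to a constant $h(A)$.

Since $z_A$ has at most $N^{|A|}$ values, $\Pr(\iota(A)>|A|+t)\le N^{-t}$. Hence, for a flat map, $h(A)$ is the limit of the Shannon entropy of $z_A$ divided by $\log N$. Thus $h(v)\le1$, and $h$ satisfies the usual entropy inequalities. We write $h(A\mid W)=h(A\cup W)-h(W)$. We will use the following fact several times:
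\begin{equation}\label{eq-distinct}
\begin{gathered}
\text{if $h(v\mid W)>0$ and a random vertex $z'$ is conditionally}\\
\text{independent of $z_v$ given $z_W$, then $z_v\ne z'$ whp.}
\end{gathered}
\end{equation}
Indeed, whp the value of $z_v$ has conditional probability at most $N^{-h(v\mid W)/2}$. In particular, \eqref{eq-distinct} applies to $z'=z_w$ with $w\in W$.

\begin{lemma}\label{lem-flat}
Every random map becomes flat after conditioning on a suitable event of probability $N^{-o(1)}$. On this event the original variables satisfy $\iota(A)=h(A)+o(1)$ uniformly. If $\sum_A c_A\iota(A)\to c$ in probability before conditioning, then $\sum_A c_Ah(A)=c$.
\end{lemma}

\begin{proof}
The vector $(\iota(A))_A$ is tight, so it converges in distribution along a subsequence. Let $(h(A))_A$ be a point in the support of the limit. This gives the last assertion. If $\delta\to0$ slowly enough, then the event that $|\iota(A)-h(A)|\le\delta$ for all $A$ has probability at least $1/\log N$. On this event $z_A$ takes at most $N^{h(A)+o(1)}$ values, each of conditional probability at most $N^{-h(A)+o(1)}$. So the conditioned map is flat with limit $h$.
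\end{proof}

Whenever we add vertices to a pattern and sample their images, we apply Lemma~\ref{lem-flat} again. This does not change $h$ on the old vertices. A new tuple distributed like an old one receives the same values of $h$. If $z_A$ and $z_{A'}$ were conditionally independent given $z_W$, then $h(A\cup A'\mid W)=h(A\mid W)+h(A'\mid W)$. As for entropy, this implies that once we condition on $W$, conditioning on vertices of $A'$ has no effect inside $A$.

Next we describe the replacement procedure. Fix a flat map on $P$. A \emph{block} is a set $B$, consisting of one vertex or two adjacent vertices of $P$, such that
\[
h(v\mid P\sm B)\ge\kappa\qquad\text{for every }v\in B .
\]
A sequence of $T$ blocks defines a \emph{process}, which builds a pattern $\Omega$ with a flat map. We start with $B_0=V(P)$ and no edges, and each vertex of $P$ is its own current representative. In step $j$ we \emph{renew} the $j$-th block $B$ as follows.
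\begin{itemize}
\item Add a set $B_j$ of new representatives for the vertices of $B$.
\item Sample their images from the conditional distribution of the previous representatives of $B$, given the current representatives of $P\sm B$. Do this independently of everything else.
\item For each edge of $P$ meeting $B$, join the current representatives of its ends. Let $D_j$ be the set of these new edges.
\end{itemize}
At every moment the current representatives carry the same function $h$ as $P$. Writing $B_{\le j}=B_0\cup\dots\cup B_j$, we have
\begin{equation}\label{eq-fresh}
h(v\mid B_{\le j-1})\ge\kappa\qquad\text{for all } j\ge1,\ v\in B_j .
\end{equation}
Let $Z$ consist of $B_0$ and of all vertices whose degree in $\Omega$ is not $d$. The process is \emph{good} if
\begin{enumerate}
\item[(G1)] every vertex outside $B_0$ has degree at most $d$;
\item[(G2)] whp any two vertices of $P$ with a common neighbour have distinct images;
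\item[(G3)] $T>2(d+2)|Z|/\kappa$.
\end{enumerate}
In a good process, whp distinct edges of $\Omega$ have distinct images. Indeed, by \eqref{eq-distinct} and \eqref{eq-fresh}, a vertex outside $B_0$ shares its image with no other vertex. So two edges with the same image would have the form $vw$ and $vw'$ with $w,w'\in B_0$, which (G2) excludes.

Call a pair $(\beta,\ell)$ \emph{available} if, after deleting any $k$ or fewer edges of $G$, there remains a set of $\ell$ edges with boundary $\beta$. Call a set $D$ of edges of $G$ \emph{$r$-removable} if $(\beta,r)$ and $(\beta+\partial D,\,r+|D|)$ are both available for some $\beta$.

\begin{lemma}\label{lem-removable}
For every good process there are $j\ge1$ and $r\le 2dT$ such that $z(D_j)$ is $r$-removable whp.
\end{lemma}

\begin{proof}
For $0\le i\le T$, let $J_i$ be the set of vertices $v$ with $h(v\mid Z\cup B_{\le i})=0$. These sets increase with $i$, and $h(v\mid J_i)=h(v\mid Z\cup B_{\le i})>0$ for $v\notin J_i$. Call $v\in B_i$, $i\ge1$, \emph{early} if $v\in J_{i-1}$. If $B_i$ contains an early vertex $v$, then by \eqref{eq-fresh}
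\[
h(Z\mid B_{\le i-1})-h(Z\mid B_{\le i})\ge h(v\mid B_{\le i-1})-h(v\mid Z\cup B_{\le i-1})\ge\kappa .
\]
Since $h(Z)\le|Z|$, there are at most $2|Z|/\kappa$ early vertices.

For each early vertex $v$, discard the step that creates $v$, the steps that create its neighbours, and the step $i$ with $v\in J_i\sm J_{i-1}$, if there is one. These are at most $d+2$ steps, so by (G3) some step $j$ is not discarded. Every vertex of $J_j$ created after step $j$ is early. Therefore $J_j$ is the disjoint union of $J_{j-1}$ and $B_j$, and the edges inside $J_j$ that meet $B_j$ are exactly those of $D_j$. Let $R_i$ be the set of edges of $\Omega$ that do not lie inside $J_i$. Then $R_{j-1}$ is the disjoint union of $R_j$ and $D_j$.

Fix $i\in\{j-1,j\}$. Take $k+1$ copies of $z$, one of them $z$ itself, that agree on $J_i$ and are conditionally independent given $z_{J_i}$. Each edge of $R_i$ has an end outside $J_i$. So by \eqref{eq-distinct}, whp the $k+1$ images of $R_i$ are pairwise disjoint sets of $|R_i|$ edges. They all have the same boundary, because every vertex outside $J_i$ has degree $d$ in $R_i$. Hence $(\partial z(R_i),|R_i|)$ is available whp. The lemma follows with $r=|R_j|\le e(\Omega)\le2dT$.
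\end{proof}

The following lemma deals with graphs in which $Y$ is very large.

\begin{lemma}\label{lem-stars}
Suppose that $|X|\le N^{1/d}$, and let $Y'\subseteq Y$ have at least $N^{1-1/d+\eps/2-o(1)}$ elements. For each $y\in Y'$, fix a set $S_y$ of $d$ edges at $y$. Then for all large $N$, some $S_y$ is $r$-removable with $r=O_d(1/\eps)$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let $P$ be the star with centre $y$ and leaves $x_1,\dots,x_d$. Map it onto a uniformly random one of the fixed stars and apply Lemma~\ref{lem-flat}. Then $h(y)\ge1-1/d+2\kappa$ and $h(x_i)\le1/d$. So for every $i$,
\[
h(y\mid P\sm\{y,x_i\})\ge2\kappa .
\]
If $h(y\mid P\sm y)\ge\kappa$, then $\{y\}$ is a block, and we renew it in every step. Otherwise the chain rule gives $h(x_i\mid P\sm\{y,x_i\})\ge\kappa$ for every $i$. Then we renew the blocks $\{y,x_1\},\dots,\{y,x_d\}$ cyclically.

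In both cases every new vertex has degree $d$, except possibly the last representatives of the leaves, whose degrees are at most $d$. Thus $|Z|\le2d+1$, and the process is good for some $T=O_d(1/\eps)$. Each $z(D_j)$ is one of the fixed stars, so Lemma~\ref{lem-removable} applies.
\end{proof}

In the remaining case we first make the graph almost biregular.

\begin{lemma}\label{lem-regular}
Suppose that $|X||Y|\le N$, that $|X|,|Y|\le N^{1-1/d+\eps/2}$, and that $e(G)\ge N^{1-1/d+\eps}$. After passing to a subgraph, there are $\xi,\eta,\gamma\ge0$ such that $|X|=N^{\xi+o(1)}$ and $|Y|=N^{\eta+o(1)}$, all degrees in $X$ are $N^{\eta-\gamma+o(1)}$, and all degrees in $Y$ are $N^{\xi-\gamma+o(1)}$. Moreover, there are integers $a,b\ge1$ with $a+b=d-1$ and
\begin{equation}\label{eq-ab}
\xi-b\gamma\ge\kappa,\qquad \eta-a\gamma\ge\kappa,\qquad \xi+\eta-d\gamma\ge2\kappa .
\end{equation}
\end{lemma}

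\begin{proof}
Apply Lemma~\ref{lem-flat} to a uniformly random edge $xy$. Put $\xi=h(x)$, $\eta=h(y)$ and $\gamma=\xi+\eta-h(x,y)$. The event in that lemma is a set of $N^{\xi+\eta-\gamma+o(1)}$ edges. These edges cover at most $N^{\xi+o(1)}$ vertices of $X$, each of degree at most $N^{\eta-\gamma+o(1)}$, and similarly for $Y$. In the graph they form, repeatedly delete vertices whose degree is below a third of the initial average degree on their side. At least a third of the edges remain, and the resulting graph has the stated sizes and degrees.

We have $\xi+\eta\le1$ and $\xi+\eta-\gamma\ge1-1/d+\eps$. Hence $\gamma\le1/d-\eps$ and $\xi+\eta-d\gamma\ge d\eps$. The bounds on $|X|$ and $|Y|$ give $\xi-\gamma\ge\eps/2$ and $\eta-\gamma\ge\eps/2$. Let $b\in[d-2]$ be maximal with $\xi-b\gamma\ge\kappa$, and let $a=d-1-b$. If $a=1$, we are done. Otherwise
\[
\eta-a\gamma=(\xi+\eta-d\gamma)-(\xi-(b+1)\gamma)>\kappa. \qedhere
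\]
\end{proof}

For the rest of this section, $G$ is as in the conclusion of Lemma~\ref{lem-regular}. An $X$-vertex $v$ of a pattern is \emph{full} if $h(v)=\xi$, and a $Y$-vertex $v$ is full if $h(v)=\eta$. We use two operations. Each has a symmetric version with the sides exchanged.

The first is to \emph{attach a leaf} $w$ to a full $X$-vertex $v$ of $P$. The image of $w$ is a uniformly random neighbour of $z_v$, so $h(w\mid P)=h(w\mid v)=\eta-\gamma$. The degree bound gives $h(v\mid w)\le\xi-\gamma$. It follows that $w$ is full and $h(v\mid w)=\xi-\gamma$. For $A,S\subseteq P$ we have
\begin{equation}\label{eq-leaf}
h(A\mid S)-h(A\mid S\cup w)=h(w\mid S)-h(w\mid A\cup S)\le\gamma,
\end{equation}
and this difference is $0$ if $v\in S$.

The second is to \emph{glue} $a$ copies of $P$ along a set $W$ of $Y$-vertices. We identify the copies of $W$, and sample the maps on the $a$ copies conditionally independently given $z_W$.

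\begin{lemma}\label{lem-glue}
Let $P'$ be obtained by gluing $a$ copies of $P$ along $W$.
\begin{enumerate}
\item If $v\in B\subseteq P\sm W$, then $h(v\mid P'\sm B)=h(v\mid P\sm B)$ in each copy.
\item If $w\in W$ and $h(w\mid P\sm w)\ge\eta-\gamma$, then $h(w\mid P'\sm w)\ge\eta-a\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from conditional independence. For (2), put $W_0=W\sm w$, $U=P\sm W$ and $U'=P'\sm W$. Then $h(U'\mid W)=a\,h(U\mid W)$ and $h(U'\mid W_0)\le a\,h(U\mid W_0)$. Therefore
\begin{align*}
h(w\mid P'\sm w)&=h(w\mid W_0)+h(U'\mid W)-h(U'\mid W_0)\\
&\ge h(w\mid W_0)-a\bigl(h(U\mid W_0)-h(U\mid W)\bigr)\\
&=a\,h(w\mid P\sm w)-(a-1)\,h(w\mid W_0)\ \ge\ \eta-a\gamma. \qedhere
\end{align*}
\end{proof}

We now define the configuration whose blocks will be renewed. A \emph{frame} is a pattern $P$ with a flat map in which all vertices are full. It is made of the following parts.
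\begin{itemize}
\item \emph{Cells}: disjoint copies of $K_{a,b}$, each with an integer \emph{level}.
\item \emph{Links}: disjoint edges, each joining a $Y$-vertex of some level $i$ to an $X$-vertex of level $i+1$.
\item \emph{Anchors}: leaves outside the cells, attached to distinct cell vertices that are not on links.
\end{itemize}
A cell vertex with neither a link nor an anchor is \emph{open}. Put $\tau_i=(b/a)^i$. We require two properties.
\begin{enumerate}
\item[(F1)] Every link is a block, and every cell vertex not on a link is a block by itself. Moreover, $h(v\mid P\sm v)\ge\xi-b\gamma$ for open $X$-vertices $v$, and $h(v\mid P\sm v)\ge\eta-a\gamma$ for open $Y$-vertices $v$.
\item[(F2)] Every cell vertex has a set of real \emph{times}. On level $i$, this set is a coset of $a\tau_i\zz$ for an $X$-vertex and a coset of $b\tau_i\zz$ for a $Y$-vertex. In each cell of level $i$, the times of the $X$-vertices partition one coset of $\tau_i\zz$, and the times of the $Y$-vertices partition a different coset. The two ends of a link have the same times.
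\end{enumerate}

\begin{lemma}\label{lem-frame}
For every $M\ge1$, one of the following exists.
\begin{enumerate}
\item A flat map on $K_{a,b+1}$ or $K_{a+1,b}$ for which every vertex is a block.
\item A frame with levels in $[-M,M]$ and with open vertices only on the levels $\pm M$, in which all $X$-vertices of positive level and all $Y$-vertices of negative level lie on links. It has at most $d^{4M+1}$ vertices, and at most $4M+2$ if $d=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a uniformly random vertex of $X$, attach $b$ leaves to it, and glue $a$ copies along the leaves. By \eqref{eq-ab}, \eqref{eq-leaf} and Lemma~\ref{lem-glue}, this single cell satisfies (F1). Give it level $0$ and any times satisfying (F2).

Now suppose that $P$ is a frame whose open $Y$-vertices all lie on its top level $i$. We add a level as follows. For each open $Y$-vertex $y$, attach a leaf $x$ to $y$, and then attach leaves $y_1,\dots,y_b$ to $x$. Call the resulting pattern $Q$. By \eqref{eq-leaf}, the tree attached at $y$ does not affect (F1) for any block other than $\{y\}$. By (F1), \eqref{eq-leaf} and \eqref{eq-ab},
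\begin{equation}\label{eq-pair}
h(x,y\mid Q\sm\{x,y\})\ge(\eta-a\gamma)+(\xi-\gamma)-b\gamma=\xi+\eta-d\gamma\ge2\kappa .
\end{equation}

Suppose first that $h(x\mid y,y_1,\dots,y_b)\ge\kappa$ for one of these trees. Keep only the star with centre $x$ and leaves $y,y_1,\dots,y_b$. For each of these leaves, the value of $h$ given the rest of the star is $\eta-\gamma$. Gluing $a$ copies along the leaves gives alternative (1), by Lemma~\ref{lem-glue} and \eqref{eq-ab}.

So we may assume that $h(x\mid Q\sm x)<\kappa$ for every tree. We treat each tree in one of two ways.
\begin{itemize}
\item If $h(y\mid Q\sm y)\ge\kappa$, then $\{y\}$ is still a block. Make $x$ an anchor and delete $y_1,\dots,y_b$.
\item If $h(y\mid Q\sm y)<\kappa$, then \eqref{eq-pair} and the chain rule show that both $h(x\mid Q\sm\{x,y\})$ and $h(y\mid Q\sm\{x,y\})$ exceed $\kappa$. Make the block $\{x,y\}$ a link.
\end{itemize}
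Deleting vertices can only increase the quantities in (F1). Let $W$ be the set of new leaves $y_1,\dots,y_b$ that were not deleted, taken over all trees. If $W$ is empty, then we have a frame with no open $Y$-vertex, and we add no higher levels.

Otherwise, glue $a$ copies of the whole pattern along $W$. For each new link $xy$, the $a$ copies of $x$ together with $y_1,\dots,y_b$ form a cell of level $i+1$. The vertices of $W$ are now the only open $Y$-vertices, and (F1) holds by Lemma~\ref{lem-glue}. To obtain (F2), give $x$ the times of $y$. They form a coset of $b\tau_i\zz=a\tau_{i+1}\zz$. Then shift all times in the $c$-th copy by $c\tau_{i+1}$, for $0\le c<a$. In each new cell, the times of the $X$-vertices now partition a coset of $\tau_{i+1}\zz$. Choose the times of its $Y$-vertices as (F2) requires.

We add the levels $1,\dots,M$ in this way. Then we add the levels $-1,\dots,-M$ at the open $X$-vertices by the symmetric construction, which exchanges $X$ with $Y$, $a$ with $b$, and $\xi$ with $\eta$. Unless alternative (1) occurs, we obtain the frame in (2). Each new level multiplies the number of vertices by at most $d^2$. If $d=3$, then $a=b=1$, and each new level adds at most two vertices.
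\end{proof}

\begin{lemma}\label{lem-process}
There is a good process with $T\le\exp(O_d(1/\eps))$, and with $T=O(\eps^{-2})$ if $d=3$, that has the following property. Every $D_j$ has at most $d$ edges, and it has a vertex $u$ of degree one with $h(u\mid V(D_j)\sm u)>0$.
\end{lemma}

\begin{proof}
Let $P$ be given by Lemma~\ref{lem-frame} with $M=\lfloor4(d+2)/\kappa\rfloor+1$. In alternative (1), regard $P$ as a single cell with no open vertices, and give it times as in (F2), with $\tau_0=1$ and its own part sizes in place of $a$ and $b$. Renew each link, and each cell vertex not on a link, at all of its positive times, in increasing order of time. Ties occur only between non-adjacent blocks and are broken arbitrarily. Stop after $T=4M|P|$ steps.

Consider a cell with $a'$ $X$-vertices and $b'$ $Y$-vertices. A new representative of one of its $X$-vertices receives $b'$ cell edges when it is created. By (F2), exactly $a'$ renewals of $Y$-vertices of the cell occur before it is replaced, and each gives it one more edge. The same count applies to $Y$-vertices. So a representative that is created and later replaced has $a'+b'$ cell edges. In alternative (1) this number is $d$. In alternative (2) it is $d-1$, and a link or an anchor supplies exactly one more edge unless the vertex is open.

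This proves (G1). It also shows that $Z$ contains only vertices of $B_0$, last representatives, and representatives of open vertices. Of two vertices of $P$ with a common neighbour, at least one is a cell vertex, and the other is not in its block. So (G2) follows from \eqref{eq-distinct}.

We next count the renewals of open vertices in alternative (2). Let $\omega_i$ be the number of cells of level $i$ divided by $\tau_i$. This is the total rate at which the $X$-vertices of level $i$ are renewed, and also the total rate for the $Y$-vertices. The links show that
\[
\omega_0\ge\omega_1\ge\dots\ge\omega_M\qquad\text{and}\qquad \omega_0\ge\omega_{-1}\ge\dots\ge\omega_{-M}.
\]
Let $\theta$ be the time of the last step. The number of renewals of a cell vertex differs by at most $1$ from $\theta$ divided by its period. Each step renews at most one $X$-vertex, so
\[
T\ge\theta\sum_i\omega_i-|P|\ge M\theta(\omega_M+\omega_{-M})-|P| .
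\]
Hence the open vertices are renewed at most $\theta(\omega_M+\omega_{-M})+|P|\le T/M+2|P|$ times in total. In both alternatives we obtain $|Z|\le T/M+4|P|=2T/M$, which gives (G3).

Finally, at most $a+b+1=d$ edges of $P$ meet any renewed block. Take $v\in B_j$, and let $u$ be the current representative of a neighbour of $v$ in its cell. Then $u$ has degree one in $D_j$. Suppose, by symmetry, that $v$ is a $Y$-vertex of level $i$. The cell vertices in $D_j$ lie on the levels $i$ and $i+1$, while a vertex linked to $u$ would lie on level $i-1$. So $V(D_j)\sm u$ avoids the block of $u$, and $h(u\mid V(D_j)\sm u)\ge\kappa$.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm-graph}]
Fix $k\ge k_0$ divisible by $d$, where $k_0$ is chosen at the end of the proof. Suppose that there are counterexamples for arbitrarily large $N$.

Let $D$ be $r$-removable, with available pairs $(\beta,r)$ and $(\beta+\partial D,r+|D|)$. Disjoint unions of $d$ sets given by these pairs produce edge sets of three types:
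\begin{enumerate}
\item[(I)] boundary $0$ and size $dr$;
\item[(II)] boundary $0$ and size $d(r+|D|)$;
\item[(III)] boundary $\beta+(d-1)(\beta+\partial D)=-\partial D$ and size $dr+(d-1)|D|$.
\end{enumerate}
By the definition of availability, we can choose such sets one after another, disjoint from all edges chosen earlier, as long as at most $k$ edges are used in total.

We also use Schur's bound (see \cite{Br}). If some non-negative integers, not all zero, are at most $L$ and have greatest common divisor $g$, then every multiple of $g$ that is at least $L^2$ is a non-negative integer combination of them. In each case below we find edge sets with boundary $0$ whose sizes, divided by $d$, have a greatest common divisor that divides $k/d$.

\smallskip
\emph{Case 1: $|Y|\ge N^{1-1/d+\eps/2}$ and $d^2\mid k$.} Here $|X|\le N^{1/d}$, and all degrees in $Y$ are at least $d$. Lemma~\ref{lem-stars} gives an $r$-removable star with $d$ edges. Types (I) and (II) give the numbers $r$ and $r+d$. Their greatest common divisor divides $d$, and hence $k/d$.

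\smallskip
\emph{Case 2: $|Y|\ge N^{1-1/d+\eps/2}$ and $d^2\nmid k$.} Now all degrees in $Y$ are at least $d+1$. Fix $d+1$ edges at each $y\in Y$, and let $S_{y,i}$ consist of all of them except the $i$-th. By Lemma~\ref{lem-stars}, for each $i$, the star $S_{y,i}$ is $r$-removable for some $r=O_d(1/\eps)$ for all but fewer than $|Y|/(d+1)$ vertices $y$. So there is a vertex $y$ such that $S_{y,i}$ is $r_i$-removable for every $i\in[d+1]$, with $r_i=O_d(1/\eps)$.

Each of the fixed edges at $y$ lies in $d$ of these stars, so $\sum_i\partial S_{y,i}=0$. One set of type (III) for each $i$ therefore gives a set with boundary $0$ and size $d(\sum_ir_i+d^2-1)$. With types (I) and (II) we obtain the numbers
\[
r_i,\qquad r_i+d\qquad(i\in[d+1]),\qquad\text{and}\qquad \sum_ir_i+d^2-1 ,
\]
whose greatest common divisor is $1$.

\smallskip
\emph{Case 3: $|Y|<N^{1-1/d+\eps/2}$.} Since $|X|\le N^{1/2}$, Lemma~\ref{lem-regular} applies. Take the process of Lemma~\ref{lem-process}, and let $j$ and $r$ be given by Lemma~\ref{lem-removable}. Put $\ell=|D_j|$. Let $u$ be the vertex of degree one from Lemma~\ref{lem-process}, and let $v$ be its neighbour in $D_j$.

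Take $k$ copies of $z$ that agree on $V(D_j)\sm u$ and are conditionally independent given these values. Whp they give $r$-removable sets $D^{(1)},\dots,D^{(k)}$ of size $\ell$. These sets differ only in the images $u^{(1)},\dots,u^{(k)}$ of $u$, which are distinct by \eqref{eq-distinct}.

Split $[k]$ into $k/d$ groups of size $d$. For a group $I$, the star $S_I=\{z_vu^{(t)}:t\in I\}$ satisfies $\partial S_I=\sum_{t\in I}\partial D^{(t)}$, since the common edges are counted $d$ times. Adding to $S_I$ one set of type (III) for each $t\in I$ gives a set with boundary $0$ and size $d(1+dr+(d-1)\ell)$. The $k/d$ stars are edge-disjoint, so this can be done as often as needed, provided that we select the stars before the other edges. With types (I) and (II) we obtain the numbers
\[
r,\qquad r+\ell,\qquad 1+dr+(d-1)\ell ,
\]
whose greatest common divisor is $1$.

\smallskip
In all cases the numbers obtained are bounded by some $L\le\exp(O_d(1/\eps))$ that does not depend on $k$, and $L=O(\eps^{-2})$ if $d=3$. Put $k_0=dL^2$. Then $k/d$ is a non-negative integer combination of these numbers. The corresponding disjoint union has exactly $k$ edges and boundary $0$, a contradiction.
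\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with the upper bound. By Theorem~\ref{thm-graph}, for large $k$ we may choose $\eps=O_d(1/\log k)$, or $\eps=O(k^{-1/4})$ if $d=3$, such that $k\ge k_0$.

Suppose that $A\subseteq[n]$ contains no solution of \eqref{eq-main}. By a lemma of Erd\H{o}s \cite{Er}, every integer in $[n]$ can be written as $uv$, where $u\le v$ and either $v\le n^{2/3}$ or $v$ is prime. Fix such a factorization for each element of $A$, and regard it as an edge from a left vertex $u$ to a right vertex $v$. A subgraph with $k$ edges and all degrees divisible by $d$ would give a solution of \eqref{eq-main}, so there is none.

The number of edges at right vertices of degree at most $q$ is at most
\[
qn^{2/3}+\sum_{p\le n}\min\left(q,\left\lfloor\frac np\right\rfloor\right)=qn^{2/3}+\sum_{j=1}^q\pi\left(\frac nj\right),
\]
where $p$ runs over primes. Divide the other right vertices into $O(\log n)$ classes, according to the interval $[2^i,2^{i+1})$ containing them. Such a class $Y$ has at most $2^i$ elements, and its set $X$ of neighbours has at most $\min(\sqrt n,n/2^i)$ elements. For large $n$, Theorem~\ref{thm-graph} with $N=n$ shows that fewer than $n^{1-1/d+\eps}$ edges meet $Y$. Since $2/3\le1-1/d$, we obtain $E_{k,d}(n)\ll_k n^{1-1/d+\eps}\log n$. This proves the upper bound.

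For the lower bound, let $t\asymp\sqrt n/\log n$ be the number of primes in $(d,\sqrt n]$, and put $\delta=(2-2/d)/(k-1)$. Join each pair of these primes independently with probability $\rho=ct^{-2/d+\delta}$, where $c>0$ is small in terms of $k$. The expected number of edges is $\gg ct^{2-2/d+\delta}=ct^{\delta k}$.

A set of $m\ge1$ edges with all degrees divisible by $d$ covers at most $2m/d$ vertices, and it has $m\ge3$. So the expected number of such sets with $m\le k$ is
\[
\ll_k\sum_{m=3}^k t^{2m/d}\rho^m\ll_k c^3t^{\delta k}.
\]
Deleting one edge from each of them leaves, for some outcome, a graph with $\gg_k t^{\delta k}$ edges and no such set. Let $A_1$ consist of the products of the two primes on each of its edges, and let
\[
A_0=\{jp:\ 1\le j\le q,\ \sqrt n<p\le n/j,\ p\text{ prime}\}.
\]

Suppose that $k$ distinct elements of $A_0\cup A_1$ multiply to a $d$-th power. Elements of $A_0$ are coprime to elements of $A_1$, so the factors from $A_1$ multiply to a $d$-th power. By the choice of the graph, there are no such factors. Each prime $p>\sqrt n$ that occurs must then divide at least $d$ of the factors. This forces $q=d$, and the product is $(d!)^{k/d}$ times a $d$-th power. By Bertrand's postulate, some prime divides $d!$ exactly once. Hence $d^2\mid k$, contradicting $q=d$.

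Therefore $E_{k,d}(n)\ge|A_1|-q\pi(\sqrt n)\gg_k t^{\delta k}$ for large $n$, because $\delta k>1$. This is the stated lower bound.
\end{proof}

\section{Concluding remarks and open problems}

The proof of the lower bound in Theorem~\ref{thm-main} works for every $k$ divisible by $d$ for which $q$ is defined as above. For cubes it improves all the lower bounds of \cite{FJKPS} on $E_{k,3}(n)$ with $k\ge18$. The exponent can be much larger than $1-1/d$ when $k$ is small: by \cite{FJKPS}, $E_{9,3}(n)=n^{5/6+o(1)}$.

We have determined the limit of the exponent, but not its rate of convergence. The term $1/\log k$ comes from the exponential size of the frames in Lemma~\ref{lem-frame}.

\begin{problem}
Let $d\ge3$. Is there a constant $C=C(d)$ such that $E_{k,d}(n)\ll_k n^{1-\frac1d+\frac Ck}$ for all large $k$ divisible by $d$?
\end{problem}

\begin{problem}
Does $\log E_{k,d}(n)/\log n$ converge as $n\to\infty$, for each fixed large $k$ divisible by $d$?
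\end{problem}

\end{document}
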